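\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{On the Mean-Square Performance of Adaptive Networks with an Arbitrary Set of Informed Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an adaptive network, informed agents learn from streaming data, while uninformed agents only average the estimates of their neighbors. Tu and Sayed proposed approximations for the convergence rate and mean-square deviation (MSD) of such networks in terms of the node degrees. We replace them by expressions with proved error bounds. For every connected graph, every reversible combination rule and every informed set, we obtain a closed form for the MSD, weighted by the Perron vector, whose relative error is of the order of the step-size and does not depend on the network. For the unweighted MSD and general combination matrices, we prove a two-term expression with an error controlled by the spectral gap, and apply it to the Erdos-Renyi and scale-free models. On regular graphs we find the best possible bounds in terms of degrees, up to universal constants; the earlier approximations describe the most favorable case. Finally, for symmetric weights and equal noise levels, informing more agents can lower the MSD only by a relative amount of the order of the step-size, and a decrease of this order does occur.
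\end{abstract}

\section{Introduction}
Diffusion strategies allow a group of nodes to estimate a common parameter by alternating local adaptation with averaging over neighborhoods \cite{Lopes,Cattivelli}. Often only some of the nodes have access to data. Tu and Sayed \cite{Tu} studied this situation and arrived at approximate expressions for the convergence rate and the mean-square deviation (MSD). They concluded that additional informed nodes speed up convergence but tend to worsen the MSD. Their derivation drops the fourth-order moments of the data and approximates the eigenvalues and eigenvectors of the network, without bounding the resulting errors.

Later work established the first-order term of the MSD for a fixed network as the step-size $\mu$ tends to zero, for general costs and with uninformed nodes \cite{Zhao,SayedTuChen,Sayed,Chen}. That term need not be dominant when the network is large. For symmetric weights and data at every node, recent analyses give first-order expansions with spectral-gap bounds on the remainder \cite{Versini}, and upper bounds that use the whole spectrum \cite{Takezawa}; see also \cite{Vogels}. These works cover more general costs than we do, but they do not address the placement of informed nodes. Nodes that are sampled at random at each instant are treated in \cite{Tiglea}.

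Our main result, Theorem~\ref{main}, determines the weighted MSD of the actual recursion within a factor $1+O(\mu)$ that is independent of the size of the network, its spectral gap, the informed set and the noise profile. The relevant spectrum is that of two matrices obtained by eliminating the uninformed nodes. Several ingredients come from elsewhere. Jadbabaie and Olshevsky \cite{JO} showed that weighting by the Perron vector leads to closed forms for reversible noisy consensus. Related Green's function expressions appear in leader selection \cite{Lin,Fitch}. The elimination of nodes is known as stochastic complementation or Kron reduction \cite{Meyer,Dorfler}, and our fourth-moment constants are those of \cite{Jain}.

Section II describes the model, and Section III treats stability and the convergence rate. Section IV derives the MSD expressions. Section V examines the effect of enlarging the informed set, and Section VI applies the results to three topology models.

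\section{Diffusion Adaptation with Uninformed Nodes}
Consider $N$ nodes. Let $S$ be a nonempty set of $N_I$ informed nodes and let $U$ be its complement. Node $k\in S$ observes
\begin{equation}
\bs d_k(i)=\bs u_{k,i}w^\circ+\bs v_k(i)
\end{equation}
where $w^\circ$ is an unknown vector of size $M$. The row regressors and the noises are zero-mean and mutually independent, and their laws do not depend on $i$. The regressors have finite fourth moments and covariance $R_k>0$, and the noise variance is $\sigma_k^2>0$. The adapt-then-combine strategy, started from deterministic values, is
\begin{equation}\label{atc}
\bs\psi_{k,i}=\bs w_{k,i-1}+\mu_k\bs u_{k,i}^*[\bs d_k(i)-\bs u_{k,i}\bs w_{k,i-1}],\qquad
\bs w_{k,i}=\sum_l a_{l,k}\bs\psi_{l,i}
\end{equation}
with $\mu_k>0$ on $S$ and $\mu_k=0$ on $U$.

The matrix $A=[a_{l,k}]$ is nonnegative and irreducible, has a positive diagonal, and satisfies $A^T\mathds 1=\mathds 1$. Let $\pi$ be the probability vector with $A\pi=\pi$, and set $\pi_S=\sum_{l\in S}\pi_l$. Define
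\begin{equation}
q=\col\{\sqrt{\pi_k}\},\quad P=\diag(q)A^T\diag(q)^{-1},\quad P_0=P-qq^T,\quad \gamma=1-\|P_0\|.
\end{equation}
We have $Pq=P^Tq=q$, and $P^TP$ is irreducible. The Perron-Frobenius theorem thus gives $\|P\|=1$ and $\gamma>0$. We call $A$ \emph{reversible} if $P$ is symmetric. One example is the \emph{uniform rule} on an undirected graph: $a_{l,k}=1/n_k$ for the $n_k$ neighbors $l$ of $k$, including $k$ itself. For this rule $\pi_k=n_k/(N\eta)$, where $\eta$ is the average of the $n_k$.

Let $\bar\nu=\max_{k\in S}\mu_k\|R_k\|$. Let $\theta$ and $\kappa$ be the smallest constants such that, for all $k\in S$ and with $\bs u=\bs u_{k,i}$,
\begin{equation}\label{mom}
\mu_k\E[\|\bs u\|^2\bs u^*\bs u]\le2\theta R_k,\qquad
\E[(\bs uR_k^{-1}\bs u^*)\bs u^*\bs u]\le\kappa R_k .
\end{equation}
Then $\kappa\ge1$ and $2\theta\le\kappa\bar\nu$. For real Gaussian regressors, $\kappa=M+2$. The next assumption is in force throughout.

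\begin{assumption}
The step-sizes satisfy $\bar\nu<1$ and $\theta<1$.
\end{assumption}

For white Gaussian regressors, this is the entire mean-square stability range of a stand-alone LMS filter. Our errors are measured by
\begin{equation}
\boxed{\epsilon\triangleq\frac{\kappa\bar\nu}{(1-\bar\nu)(1-\theta)}}
\end{equation}
which does not involve the topology. The following assumption from \cite{Tu} is used only where stated.

\begin{assumption}\label{unif}
For $k\in S$, $\mu_k=\mu$ and $R_k=R_u$. We write $\nu_1\ge\dots\ge\nu_M$ for the eigenvalues of $\mu R_u$.
\end{assumption}

For a probability vector $\omega$, define
\begin{equation}
\MSD_\omega\triangleq\lim_{i\to\infty}\sum_k\omega_k\E\|w^\circ-\bs w_{k,i}\|^2 .
\end{equation}
We omit the subscript when $\omega_k=1/N$. Under Assumption~\ref{unif}, the known first-order term is
\begin{equation}
\MSD_1\triangleq\frac{M\mu}{2\pi_S}\sum_{l\in S}\pi_l^2\sigma_l^2 .
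\end{equation}
In this notation, the approximations of \cite[Thm.~5]{Tu} for the uniform rule read
\begin{equation}\label{TS}
r\approx(1-\nu_M\pi_S)^2,\qquad
\MSD\approx\MSD_1+\mu^2\Tr(R_u)\,h\!\left(\frac2{\sqrt\eta}\right)\sum_{l\in S}\pi_l\sigma_l^2
\end{equation}
where $r$ is the convergence rate and $h(\alpha)=\frac1{2\alpha}\log\frac{1+\alpha}{1-\alpha}-1$.

We write $\chi$ for the diagonal indicator matrix of $S$, $D_\nu=I-\nu\chi$, and $e_l$ for the $l$th basis vector. Constants implied by $O(\cdot)$ and $\lesssim$ are universal unless stated otherwise.

\section{Mean-Square Stability and Convergence Rate}
\subsection{Variance Relation}
Let $\bs x_i=\col\{q_k(w^\circ-\bs w_{k,i})\}$, and introduce
\begin{gather*}
\mc P=P\otimes I_M,\qquad \bs K_i=\diag\{\mu_k\bs u_{k,i}^*\bs u_{k,i}\},\qquad \mc K=\E\bs K_i,\\
\mc D=I-\mc K,\qquad \mc Q=\diag\{\pi_k\mu_k^2\sigma_k^2R_k\}.
\end{gather*}
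From (\ref{atc}),
\[
\bs x_i=\mc P(I-\bs K_i)\bs x_{i-1}-\mc P\col\{q_k\mu_k\bs u_{k,i}^*\bs v_k(i)\}.
\]
By independence, $X_i=\E\bs x_i\bs x_i^*$ satisfies the exact relation
\begin{equation}\label{var}
\boxed{X_i=\mc P\left[\mc DX_{i-1}\mc D+\mc C(X_{i-1})+\mc Q\right]\mc P^T}
\end{equation}
where $\mc C(X)=\E(\bs K_i-\mc K)X(\bs K_i-\mc K)$ is block diagonal. The convergence rate $r$ is the spectral radius of the linear part of (\ref{var}). Matrices of the form $xx^*$ span all matrices. Hence $r$ is the largest value of $\limsup_i(\E\|\bs x_i\|^2)^{1/i}$, over all initial vectors, in the absence of measurement noise.

\subsection{Convergence Rate}
Let $\rho(\cdot)$ denote the spectral radius, and put $\beta(\nu)=\rho(PD_\nu)$.

\begin{thm}[Stability and rate]\label{rate}
It holds that $\rho(\mc P\mc D)^2\le r<1$. Under Assumption~\ref{unif}, with $b=(1-\theta)\nu_M$,
\begin{equation}\label{rate1}
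(1-\nu_M)^{2\pi_S}\le\beta(\nu_M)^2\le r\le\beta(b)^2\le\beta(\nu_M)^{2(1-\theta)(1-\nu_M)} .
\end{equation}
Moreover, for $0<\nu\le\gamma/2$,
\begin{equation}\label{rate2}
\beta(\nu)\le1-\nu\pi_S(1-2\nu/\gamma).
\end{equation}
\end{thm}
\begin{proof}
Remove the measurement noise. The bound $\E\|\bs x_i\|^2\ge\|\E\bs x_i\|^2$ gives $r\ge\rho(\mc P\mc D)^2$, and with it the second inequality in (\ref{rate1}).

Put $b_k=(1-\theta)\mu_k\lambda_{\min}(R_k)$ on $S$ and $b_k=0$ on $U$. By (\ref{mom}),
\[
\E(I-\mu_k\bs u_{k,i}^*\bs u_{k,i})^2\le I-2(1-\theta)\mu_kR_k\le(1-b_k)^2I .
\]
By Minkowski's inequality, the vector $\xi_i$ of root-mean-square norms of the blocks of $\bs x_i$ obeys $\xi_i\le P\diag\{1-b_k\}\xi_{i-1}$ entrywise. Hence $r\le\rho(P\diag\{1-b_k\})^2$, which is less than one by irreducibility. This also proves the third inequality.

Let $\bs L_j$ count the visits to $S$, at times $1,\dots,j$, of the stationary Markov chain with transition matrix $A^T$. Then $q^T(PD_\nu)^jq=\E(1-\nu)^{\bs L_j}$, and the $j$th root of this quantity tends to $\beta(\nu)$. Since $\E\bs L_j=j\pi_S$, Jensen's inequality gives the first inequality, which is classical \cite{FK}. Next write $1-b=(1-\nu_M)^t$, so that $(1-\theta)(1-\nu_M)\le t\le1$. Concavity of $x^t$ gives $\beta(b)\le\beta(\nu_M)^t$, and the last inequality follows.

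For (\ref{rate2}), put $g=\nu\pi_S$ and write $PD_\nu(\alpha q+y)=\alpha'q+y'$ with $y,y'\perp q$. Then $\alpha'=(1-g)\alpha-\nu q^T\chi y$ and $y'=P_0(D_\nu y-\alpha\nu\chi q)$. Therefore
\begin{equation}\label{split}
|\alpha'-(1-g)\alpha|\le\sqrt{\nu g}\,\|y\|,\qquad
\|y'\|\le(1-\gamma)\|y\|+\sqrt{\nu g}\,|\alpha| .
\end{equation}
Thus $\|PD_\nu\|$ is at most the largest eigenvalue of
$\left[\begin{smallmatrix}1-g&\sqrt{\nu g}\\ \sqrt{\nu g}&1-\gamma\end{smallmatrix}\right]$.
Since $2\sqrt{\nu g}\,st\le(2\nu g/\gamma)s^2+(\gamma/2)t^2$ and $g\le\gamma/2$, this eigenvalue is at most $1-g+2\nu g/\gamma$.
\end{proof}

Up to a relative error $O(\mu)$ in $1-r$, no network is therefore faster than (\ref{TS}) predicts. The prediction is accurate when $\theta$ and $\nu_M/\gamma$ are small.

\subsection{Effect of the Fourth-Order Moments}
Define $\mc L(Y)=\sum_{j\ge0}(\mc P\mc D)^j\mc PY\mc P^T(\mc D\mc P^T)^j$. By Theorem~\ref{rate}, $X_i$ has a limit $X$, and
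\begin{equation}\label{steady}
X=X^\circ+\mc L(\mc C(X)),\qquad X^\circ\triangleq\mc L(\mc Q).
\end{equation}

\begin{lem}[Fourth-order terms]\label{fourth}
It holds that $\Tr(\mc KX)\le\Tr(\mc KX^\circ)/(1-\theta)$. Furthermore, if $\mc W\ge0$ has diagonal blocks $\mc W_{ll}\le c(\mu_lR_l)^{-1}$ for $l\in S$, then
\begin{equation}
0\le\Tr(\mc W\,\mc C(X))\le c(\kappa-1)\Tr(\mc KX).
\end{equation}
\end{lem}
\begin{proof}
The matrix $Z=X-X^\circ\ge0$ satisfies $Z=\mc P[\mc DZ\mc D+\mc C(X)]\mc P^T$. Taking traces and using $\|\mc P\|=1$ and (\ref{mom}), we get
\[
\Tr[(2\mc K-\mc K^2)Z]\le\Tr\mc C(X)\le\Tr[(2\theta\mc K-\mc K^2)X].
\]
Hence $2(1-\theta)\Tr(\mc KX)\le\Tr[(2\mc K-\mc K^2)X^\circ]\le2\Tr(\mc KX^\circ)$. For the second claim, block $l$ contributes at most
\[
c\mu_l\Tr\left(X_{ll}\left(\E[(\bs uR_l^{-1}\bs u^*)\bs u^*\bs u]-R_l\right)\right)\le c(\kappa-1)\mu_l\Tr(R_lX_{ll}).\qedhere
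\]
\end{proof}

\section{Network Mean-Square Performance}
\subsection{An MSD Expression for Every Topology}
We eliminate the uninformed nodes by forming the two $N_I\times N_I$ matrices
\begin{equation}\label{T}
\boxed{T_\pm\triangleq\pm P_{SS}+P_{SU}(I\mp P_{UU})^{-1}P_{US}}
\end{equation}
and we set $\mc T_\pm=T_\pm\otimes I_M$. The inverses exist because $\rho(P_{UU})<1$. These matrices do not depend on the data or on the step-sizes.

The matrix $I-T_\pm$ is a Schur complement of $I\mp P$. For reversible $A$, we have $I+P>0$, while $I-P\ge0$ has kernel spanned by $q$. Hence $T_+$ has the eigenpair $(1,q_S/\sqrt{\pi_S})$, and the other $2N_I-1$ eigenvalues of $T_+$ and $T_-$ are less than one. Let $\mc E$ be the list of these other eigenpairs $(t,y)$, with orthonormal eigenvectors for each matrix.

\begin{thm}[Network MSD]\label{main}
Let $A$ be reversible. For every informed set and every noise profile,
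\begin{equation}\label{mainbound}
\boxed{\Phi\le\MSD_\pi\le(1+\epsilon)\,\Phi}
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=\frac12\sum_{l\in S}\pi_l\mu_l^2\sigma_l^2\sum_\pm\Tr\left(R_l\left[\mc T_\pm(I-\mc D_{SS}\mc T_\pm)^{-1}\right]_{ll}\right).
\end{equation}
Under Assumption~\ref{unif}, this becomes
\begin{equation}\label{Phi2}
\boxed{\Phi=\MSD_1+\frac\mu2\sum_{m=1}^M\sum_{(t,y)\in\mc E}\frac{\nu_mt}{1-(1-\nu_m)t}\sum_{l\in S}\pi_l\sigma_l^2y_l^2}
\end{equation}
\end{thm}
\begin{proof}
The Hermitian matrix $\mc H=\mc D^{1/2}\mc P\mc D^{1/2}$ is similar to $\mc P\mc D$, so $\|\mc H\|<1$. Since $\mc P$ is symmetric, $\Tr(\mc D\mc L(Y))=\Tr(\mc GY)$ for every $Y$, where
\begin{equation}\label{G}
\mc G=\sum_{j\ge0}\mc P(\mc D\mc P)^{2j+1}
=\mc D^{-1/2}\mc H^2(I-\mc H^2)^{-1}\mc D^{-1/2}
=\frac12\sum_\pm(\pm\mc P)(I\mp\mc D\mc P)^{-1}.
\end{equation}

We first show that $\Tr(\mc DX^\circ)=\Tr(\mc G\mc Q)$ equals $\Phi$. Let $x$ be supported on $S$, and let $z=(I\mp\mc D\mc P)^{-1}x$. Since $\mc D_{UU}=I$, we have $z_U=\pm(\mc Pz)_U$. Solving for $z_U$ gives $\pm(\mc Pz)_S=\mc T_\pm z_S$, so that $(I-\mc D_{SS}\mc T_\pm)z_S=x_S$. As $x_S$ is arbitrary, the last matrix is invertible, and
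\[
[\pm\mc P(I\mp\mc D\mc P)^{-1}]_{SS}=\mc T_\pm(I-\mc D_{SS}\mc T_\pm)^{-1}.
\]
This proves $\Tr(\mc G\mc Q)=\Phi$.

We next bound the diagonal blocks of $\mc G\ge0$. From $\mc P\mc D\mc P\le I$ we get $I-\mc H^2\ge\mc K$. For $x$ supported on a block $l\in S$,
\[
x^*(I-\mc H^2)^{-1}x=\max_z\{2\operatorname{Re}x^*z-z^*(I-\mc H^2)z\}\le x_l^*\mc K_{ll}^{-1}x_l .
\]
It follows that
\begin{equation}\label{Gll}
\mc G_{ll}\le\mc D_{ll}^{-1/2}(\mc K_{ll}^{-1}-I)\mc D_{ll}^{-1/2}=(\mu_lR_l)^{-1}.
\end{equation}

By (\ref{steady}) and $I=\mc D+\mc K$,
\begin{equation}\label{identity}
\MSD_\pi=\Tr X=\Phi+\Tr(\mc G\,\mc C(X))+\Tr(\mc KX).
\end{equation}
The last two terms are nonnegative. By Lemma~\ref{fourth} and (\ref{Gll}), their sum is at most
\[
\kappa\Tr(\mc KX)\le\frac{\kappa}{1-\theta}\Tr(\mc KX^\circ)\le\frac{\kappa\bar\nu}{(1-\theta)(1-\bar\nu)}\Tr(\mc DX^\circ)=\epsilon\Phi .
\]
Finally, diagonalizing $R_u$ and $T_\pm$ in (\ref{Phi}) gives (\ref{Phi2}), with the eigenvalue one contributing $\MSD_1$.
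\end{proof}

For symmetric $A$, and in particular for the uniform rule on regular graphs, $\MSD_\pi=\MSD$. For the uniform rule in general, $1/N=\pi_k\eta/n_k$, so that
\begin{equation}\label{unweighted}
\frac{\eta}{n_{\max}}\Phi\le\MSD\le(1+\epsilon)\frac{\eta}{n_{\min}}\Phi .
\end{equation}
The two averages coincide under the approximation $n_k\approx\eta$ used in \cite{Tu}.

\begin{rem}\label{sharp}\rm
The order of the error in (\ref{mainbound}) is exact. For $N=M=1$ and $\bs u=\pm1$, relation (\ref{identity}) gives $\MSD=\Phi/(1-\mu)$.

Neither the weighting nor reversibility can be dropped. With a single informed node $l$, the $T_\pm$ are scalars with $|T_-|\le T_+=1$, so $\Phi\le M\mu\pi_l\sigma_l^2$. First, attach a path of $N/2$ nodes to a clique of $N/2$ nodes, use the uniform rule, and place $l$ inside the path. Then $\pi_l\le12/N^2$, whereas the latest noise sample at $l$ alone gives $\MSD\ge\mu^2\sigma_l^2\Tr(R_u)/(9N)$. Second, take a directed ring with weights $1/2$ on the self-loops and links. Keeping only the paths that leave $l$ at once gives $\|(PD_\nu)^jPe_l\|^2\ge4^{-j-1}\binom{2j}{j}$ for $j<N-1$. Summing yields $\MSD_\pi\gtrsim\mu^2\sigma_l^2\Tr(R_u)/\sqrt N$, whereas $\pi_l=1/N$. In both examples $\Phi$ is too small by an unbounded factor.
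\end{rem}

\subsection{A Two-Term Expression for General Weights}
When the step-size is small relative to the gap, both restrictions can be removed. For a probability vector $\omega$, let $c_\omega=\max_k\omega_k/\pi_k$ and
\begin{equation}\label{Xi}
\boxed{\Xi_\omega\triangleq\MSD_1+\mu^2\Tr(R_u)\sum_{l\in S}\sigma_l^2\sum_{j\ge1}\sum_{k}\omega_k\left([A^j]_{l,k}-\pi_l\right)^2}
\end{equation}
For the unweighted MSD under the uniform rule, $c_\omega=\eta/n_{\min}$.

\begin{thm}[Two-term expression]\label{two}
Let Assumption~\ref{unif} hold and suppose $\delta\triangleq\nu_1/\gamma\le1/4$. Whether or not $A$ is reversible,
\begin{equation}
|\MSD_\omega-\Xi_\omega|\lesssim c_\omega\left(\epsilon+\delta\log\frac1\delta\right)\Xi_\pi .
\end{equation}
\end{thm}
\begin{proof}
Put $\Delta=\delta\log(1/\delta)$ and $\langle x,y\rangle_\omega=\sum_k(\omega_k/\pi_k)x_ky_k$. Then $\|q\|_\omega=1$ and $\|x\|^2_\omega\le c_\omega\|x\|^2$. Fix $l\in S$ and $\nu=\nu_m$, and define, for $j\ge0$,
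\[
x_j=(PD_\nu)^jPe_l,\qquad z_j=P_0^{j+1}e_l,\qquad p_j=P^{j+1}e_l=q_lq+z_j .
\]
With $g=\nu\pi_S$ and $\Lambda^2=\pi_l/g+\sum_j\|z_j\|^2$, we claim that
\begin{equation}\label{claim}
\sum_j\|x_j\|_\omega^2=\frac{\pi_l}{2g}+\sum_j\|z_j\|_\omega^2+O(c_\omega\Delta\Lambda^2).
\end{equation}

Let $J=\lceil(2/\gamma)\log(1/\delta)\rceil$. Then $\nu J\le\min\{1,3\Delta\}$ and $(1-\gamma)^J\le\delta^2$. Since $\|z_{j+1}\|\le(1-\gamma)\|z_j\|$,
\begin{equation}\label{tail}
\sum_{j\ge J}\|z_j\|^2\le\delta^4\Lambda^2,\qquad\|z_J\|^2\le\gamma\delta^2\Lambda^2 .
\end{equation}
For the second bound, sum $\|z_J\|^2\le\delta^2\|z_j\|^2$ over the indices $j\le J/2$, of which there are at least $1/\gamma$.

For $j\le J$ we have $(1-\nu J)p_j\le x_j\le p_j$ entrywise. Also $0\le\langle q,p_j\rangle_\omega\le c_\omega q_l$, so that $\big|\|p_j\|_\omega^2-\|z_j\|_\omega^2\big|\le2c_\omega\pi_l$. Using $J\pi_l\le3\Delta\Lambda^2$ and (\ref{tail}), we obtain
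\begin{equation}\label{early}
\sum_{j<J}\|x_j\|_\omega^2=\sum_{j\ge0}\|z_j\|_\omega^2+O(c_\omega\Delta\Lambda^2).
\end{equation}

For later times, write $x_{J+j}=\alpha_jq+y_j$ with $y_j\perp q$. The entrywise bounds, (\ref{tail}) and $q_l\le\sqrt\gamma\Lambda$ give
\[
\alpha_0=(1+O(\Delta))q_l,\qquad\|y_0\|\le\|z_J\|+\nu J\|p_J\|=O(\Delta\sqrt\gamma\Lambda).
\]
Iterating (\ref{split}) yields
\begin{align*}
\|y_j\|&\le(1-\gamma)^j\|y_0\|+\sqrt{\nu g}\sum_{t<j}(1-\gamma)^{j-1-t}|\alpha_t|,\\
|\alpha_j-(1-g)^j\alpha_0|&\le\sqrt{\nu g}\sum_{t<j}(1-g)^{j-1-t}\|y_t\|.
\end{align*}
Let $|\cdot|_2$ denote the $\ell^2$ norm over $j$. In the first line, the first term has $\ell^1$ norm $\|y_0\|/\gamma$ and $\ell^2$ norm at most $\|y_0\|/\sqrt\gamma$. The second term has $\ell^2$ norm at most $\sqrt{\nu g}\,|\alpha|_2/\gamma$. The sequence $(1-g)^j$ has $\ell^1$ norm $1/g$ and $\ell^2$ norm at most $g^{-1/2}$. Young's convolution inequality therefore gives
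\[
\max\left\{|y|_2,\;|\alpha_j-(1-g)^j\alpha_0|_2\right\}\le\|y_0\|/\sqrt\gamma+\delta|\alpha|_2 .
\]
Since $|(1-g)^j\alpha_0|_2=\alpha_0/\sqrt{g(2-g)}\le\Lambda$ and $\delta\le1/4$, it follows that $|\alpha|_2=O(\Lambda)$ and that the right side is $O(\Delta\Lambda)$. Consequently,
\[
\Big(\sum_{j\ge J}\|x_j\|_\omega^2\Big)^{1/2}=\sqrt{\pi_l/(2g)}+O(\sqrt{c_\omega}\,\Delta\Lambda).
\]
Squaring and adding (\ref{early}) proves (\ref{claim}).

Now let $\Omega=\diag\{\omega_k/\pi_k\}\otimes I_M$, so that $\MSD_\omega=\Tr(\Omega X)$. The $k$th entry of $z_j$ is $(q_k/q_l)([A^{j+1}]_{l,k}-\pi_l)$. Multiplying (\ref{claim}) by $\mu\nu_m\pi_l\sigma_l^2$ and summing over $l$ and $m$ gives
\[
\Tr(\Omega X^\circ)=\Xi_\omega+O(c_\omega\Delta\Xi_\pi).
\]
In particular, $\Tr X^\circ=O(\Xi_\pi)$. It remains to bound
\[
0\le\Tr(\Omega(X-X^\circ))\le c_\omega\Tr(\mc W\,\mc C(X)),\qquad \mc W=\sum_j\mc P^T(\mc D\mc P^T)^j(\mc P\mc D)^j\mc P .
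\]
The block $\mc W_{ll}$ is diagonal in an eigenbasis of $R_u$. By (\ref{claim}) with $\omega=\pi$, its $m$th entry is $O(\Lambda^2)=O(1/\nu_m+1/\gamma)=O(1/\nu_m)$. Lemma~\ref{fourth} then gives $\Tr(\mc W\,\mc C(X))=O(\epsilon\Tr X^\circ)$.
\end{proof}

\section{Effect of Node Distribution}
Expression (\ref{TS}) suggests that the MSD grows with the informed set. We now determine to what extent this is true. In this section $A$ is reversible and Assumption~\ref{unif} holds. Define
\[
G_\nu=\sum_{j\ge0}P(D_\nu P)^{2j+1}\ge0,\qquad\varphi_\nu(S)=\nu\sum_{l\in S}[G_\nu]_{ll}.
\]
By (\ref{G}),
\begin{equation}\label{PhiG}
\Phi=\mu\sum_m\sum_{l\in S}\pi_l\sigma_l^2\,\nu_m[G_{\nu_m}]_{ll}.
\end{equation}

\subsection{Enlarging the Informed Set}
\begin{lem}[A monotone comparison function]\label{proxy}
In the definition of $\varphi_\nu$, let $P$ be any symmetric matrix with $\|P\|<1$, and let $0<\nu<1$. With $f(x)=x/(1+x)$, set
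\[
\Psi(S)=\frac12\sum_\pm\Tr f\left(\nu[P^2(I\mp P)^{-1}]_{SS}\right).
\]
Then $\Psi$ is nondecreasing in $S$, and $(1-8\nu)\Psi(S)\le\varphi_\nu(S)\le(1+2\nu)\Psi(S)$.
\end{lem}
\begin{proof}
Monotonicity follows from Cauchy interlacing, because $P^2(I\mp P)^{-1}\ge0$ and $f$ is nonnegative and increasing on $[0,\infty)$.

Fix a sign and put $F=\pm P(I\mp P)^{-1}\ge-I/2$. Since $I\mp D_\nu P=(I+\nu\chi F)(I\mp P)$, we have
\[
\nu[\pm P(I\mp D_\nu P)^{-1}]_{SS}=f(\nu F_{SS}).
\]
Split $\nu F_{SS}=Y+Z$, with $Y=\pm\nu P_{SS}$ and $Z=\nu[P^2(I\mp P)^{-1}]_{SS}$. With $V=(I+Z)^{-1}$, the resolvent identity gives
\[
\Tr f(Y+Z)=\Tr f(Z)+\Tr Y-\Tr[Y(I-V^2)]-\Tr[VY(I+Y+Z)^{-1}YV].
\]
Because $0\le I-V^2\le2f(Z)$ and $\|Y\|\le\nu$, the third trace on the right has magnitude at most $2\nu\Tr f(Z)$. The fourth lies between $0$ and $2\Tr Y^2$. Since $Z\ge\frac\nu2[P^2]_{SS}$, we have $\Tr f(Z)\ge\frac\nu3\Tr[P^2]_{SS}$, and hence
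\[
\Tr Y^2\le\nu^2\Tr[P^2]_{SS}\le3\nu\Tr f(Z).
\]
Now average over the two signs, as in (\ref{G}). The terms $\Tr Y$ cancel, and the bounds follow.
\end{proof}

\begin{thm}[Adding informed nodes]\label{trade}
Let $S\subset S'$, with Assumptions 1 and \ref{unif} holding on $S'$. Suppose that $\pi_k\sigma_k^2\ge\pi_l\sigma_l^2$ for all $k\in S'\setminus S$ and $l\in S$. Then, for every reversible $A$,
\begin{equation}\label{tradeeq}
\boxed{\MSD_\pi(S')\ge\frac{1-10\nu_1}{1+\epsilon}\,\MSD_\pi(S)}
\end{equation}
\end{thm}
\begin{proof}
We may assume $\nu_1<1/10$. For $s\ge0$, let $W$ and $W'$ be the sets of nodes in $S$ and $S'$, respectively, with $\pi_l\sigma_l^2>s$. Write $G_\nu$ and $G'_\nu$ for the matrices associated with $S$ and $S'$. We claim that, for $\nu\le\nu_1$,
\begin{equation}\label{layer}
\sum_{l\in W'}[G_\nu']_{ll}\ge(1-10\nu)\sum_{l\in W}[G_\nu]_{ll}.
\end{equation}
This is clear if $W$ is empty. Otherwise, the hypothesis gives $S\setminus W=S'\setminus W'$. Let $\widehat D$ be diagonal, equal to $1-\nu$ on this common set and to one elsewhere. After multiplication by $\nu$, the two sums in (\ref{layer}) are $\varphi_\nu(W')$ and $\varphi_\nu(W)$ computed for the matrix $\widehat P=\widehat D^{1/2}P\widehat D^{1/2}$. Apply Lemma~\ref{proxy} to $t\widehat P$ and let $t\uparrow1$. Since $(1-8\nu)/(1+2\nu)\ge1-10\nu$, we obtain (\ref{layer}).

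Integrating (\ref{layer}) over $s$ and using (\ref{PhiG}) gives $\Phi(S')\ge(1-10\nu_1)\Phi(S)$. Theorem~\ref{main} completes the proof.
\end{proof}

For symmetric $A$ and equal noise variances, the hypothesis holds for every pair $S\subset S'$. For the uniform rule, it says that the added nodes have the larger values of $n_k\sigma_k^2$. At a fixed step-size, this supports on every graph the advice of \cite{Tu} to leave noisy or highly connected nodes uninformed.

\subsection{Failure of Exact Monotonicity}
The factor in (\ref{tradeeq}) cannot be replaced by $1-o(\mu)$. This is so even on regular graphs with equal noise, where (\ref{TS}) predicts a strict increase.

Take $M=1$, $\bs u=\pm1$, equal noise variances and a fixed symmetric $A$. Then $\mc C=0$. Theorem~\ref{two}, with $\omega$ uniform on $S$, gives $\Tr(\mc KX)=\mu\pi_S\MSD_1+o(\mu^2)$ as $\mu\to0$. By (\ref{identity}) and (\ref{Phi2}),
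\[
\frac{\MSD}{\MSD_1}=1+\mu\,c(S)+o(\mu),\qquad c(S)=\frac{N_I}N+\sum_{(t,y)\in\mc E}\frac t{1-t},
\]
and $\MSD_1$ does not depend on $S$.

To evaluate the sum, note first that $(I-T_-)^{-1}=[(I+P)^{-1}]_{SS}$. Next let $(t,y)$ be an eigenpair of $T_+$ with $t\ne1$, and extend $y$ by zeros. The vector $x=(I-P_0)^{-1}y$ solves $(I-P)x=y$. Hence $(I-T_+)x_S=y$, so that $1/(1-t)=y^T(I-P_0)^{-1}y$. Summing over the eigenpairs gives
\[
c(S)=\frac{N_I}{2N}+2\Tr[P_0^2(I-P_0^2)^{-1}]_{SS}-\frac1{N_I}\mathds 1^T[P_0(I-P_0)^{-1}]_{SS}\mathds 1 .
\]

Divide the nodes into groups of four, link all pairs from different groups, and use the uniform rule. If $B$ is block diagonal with $4\times4$ blocks of ones, then
\[
P_0=\frac{I-B}{N-3}+\frac{3\,\mathds 1\mathds 1^T}{N(N-3)},\qquad\|P_0\|=\frac3{N-3}.
\]
Let $S$ be one group, and let $S'$ contain one more node. The entries of $I-B$ sum to $-12$ over both $S\times S$ and $S'\times S'$. Therefore
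\[
c(S)=\frac5N+O(N^{-2}),\qquad c(S')=\frac{4.9}N+O(N^{-2}).
\]
For a large fixed $N$, the additional informed node lowers the MSD by a relative amount proportional to $\mu$.

\section{Three Network Topology Models}
In this section we use the uniform rule and Assumption~\ref{unif}.

\subsection{Regular Networks}
According to (\ref{TS}), the topology matters only through the degrees. The next theorem finds the actual range of performance when the degrees are fixed and equal.

\begin{thm}[Best possible bounds in terms of degrees]\label{regular}
Suppose that $n_k=n\ge3$ and $\sigma_k=\sigma$ for all $k$, and that $\kappa\nu_1\le1/2$. Then
\begin{gather}
1+\frac{\mu\Tr(R_u)N_I}{Mn}\;\lesssim\;\frac{\MSD}{\MSD_1}\;\lesssim\;1+\frac1M\sum_{m=1}^M\min\left\{N_I,\frac Nn,\sqrt{\nu_mNN_I}\right\},\label{reg1}\\
\frac N{\nu_MN_I}\;\lesssim\;\frac1{1-r}\;\lesssim\;\frac N{\nu_MN_I}+N^2 .\label{reg2}
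\end{gather}
Both lower bounds are attained within a factor $O(1/\gamma)$ for every $S$. If $N/n\ge3$ is an integer, each upper bound is attained within a universal factor by some graph and informed set. This holds for every $N_I$ in (\ref{reg1}), and for every $N_I\le N/2$ in (\ref{reg2}).
\end{thm}
\begin{proof}
Here $\nu_1\le1/2$, $\theta\le1/4$ and $\epsilon\le4/3$. By Theorem~\ref{main} and (\ref{PhiG}), the ratio in (\ref{reg1}) is within a constant factor of $\frac1M\sum_m\varphi_{\nu_m}(S)$. Fix $\nu\le1/2$, write $\varphi=\varphi_\nu(S)$, and let
\[
E(x)=x^T(I-P)x=\frac1n\sum_{\text{links }\{k,l\}}(x_k-x_l)^2 .
\]

\emph{Lower bound for the MSD.} The middle expression in (\ref{G}) gives $G_\nu\ge\frac12P(D_\nu^{-1}-P)^{-1}P$. By the Cauchy-Schwarz inequality, for every real $x\ne0$,
\begin{equation}\label{test}
[G_\nu]_{ll}\ge\frac{(Px)_l^2}{2[E(x)+2\nu x^T\chi x]} .
\end{equation}
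The choice $x=\mathds 1$ gives $\varphi\ge1/4$. Also $G_\nu\ge P^2/2$ and $[P^2]_{ll}=1/n$, so $\varphi\ge\nu N_I/(2n)$.

\emph{Upper bound for the MSD.} By (\ref{Gll}), $\varphi\le N_I$. Let $\Pi_\pm(s)$ be the spectral projector of $I\mp P$ onto $[0,s]$. For $Z_1,Z_2\ge0$, Weyl's inequalities give $\Tr f(Z_1+Z_2)\le\operatorname{rank}Z_1+\Tr Z_2$. Apply this and Lemma~\ref{proxy} to $tP$, and let $t\uparrow1$. For every $s\ge0$, we obtain
\begin{equation}\label{cut}
\varphi\le\sum_\pm\left(\operatorname{rank}\Pi_\pm(s)+\nu\Tr\left[P^2(I\mp P)^{\dagger}(I-\Pi_\pm(s))\right]_{SS}\right)
\end{equation}
where $\dagger$ denotes the pseudo-inverse. Taking $s=0$ gives $\varphi\le1+2\nu N_I/(n\gamma)$, which matches the lower bound within $O(1/\gamma)$. For $s=1/2$, the ranks are at most $4\Tr P^2=4N/n$, so $\varphi\lesssim N/n$.

For the remaining bound we need an estimate of the type in \cite{LOG}. Every entrywise nonnegative $x$ satisfies
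\begin{equation}\label{nash}
x_l^2\le\max\left\{4\|x\|^2/N,\;8\|x\|\sqrt{E(x)}\right\}.
\end{equation}
To see this, scale so that $x_l=1$, and call node $k$ high if $x_k\ge1/2$. If all nodes are high, the first bound holds. Otherwise, take a shortest path, of length $\ell$, from $l$ to a node that is not high. This path gives $E(x)\ge1/(4n\ell)$. If $\ell\ge2$, its nodes at distances $0,3,6,\ldots\le\ell-2$ have disjoint neighborhoods consisting of high nodes. There are then at least $n\ell/4$ high nodes. The same count holds if $\ell=1$ and at least half of the neighborhood of $l$ is high. In these cases $\|x\|^2E(x)\ge1/64$. In the remaining case $E(x)\ge1/8$ and $\|x\|\ge1$. This proves (\ref{nash}).

The vector $x=\Pi_\pm(s)e_l$ has $x_l=\|x\|^2$ and $E(|x|)\le x^T(I\mp P)x\le s\|x\|^2$. Applying (\ref{nash}) to $|x|$ gives $[\Pi_\pm(s)]_{ll}\le4/N+8\sqrt s$. Each rank in (\ref{cut}) is therefore at most $4+8N\sqrt s$, and each diagonal entry in the trace is at most
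\[
\int_s^\infty[\Pi_\pm(t)]_{ll}\,\frac{dt}{t^2}\le\frac4{Ns}+\frac{16}{\sqrt s}.
\]
Choosing $s=\nu N_I/N$ yields $\varphi\lesssim1+\sqrt{\nu NN_I}$. This proves (\ref{reg1}).

\emph{The rate.} By (\ref{rate1}), $1-r\le4\nu_M\pi_S$. Since $\beta$ is nonincreasing, (\ref{rate2}) at $\nu=\min\{b,\gamma/4\}$ gives $1-r\gtrsim\gamma\nu_M\pi_S$. For the upper bound in (\ref{reg2}), use the Rayleigh quotient
\begin{equation}\label{ray}
1-\beta(\nu)=\min_{\|x\|=1}\frac{E(x)+\frac\nu{1-\nu}x^T\chi x}{x^TD_\nu^{-1}x}.
\end{equation}
Disjoint neighborhoods along a shortest path show that the diameter is at most $3N/n$. Hence $|x_k-x_l|^2\le3NE(x)$ for all $k,l$. A unit vector has an entry of magnitude at least $N^{-1/2}$. So either $E(x)\ge1/(12N^2)$, or all its entries have magnitude at least $N^{-1/2}/2$. It follows that $1-r\ge1-\beta(b)\gtrsim\min\{N^{-2},\nu_MN_I/N\}$.

\emph{Attainment of the upper bounds.} Take $N/n$ cliques of size $n$. Delete one link from each, and use the freed endpoints to join the cliques in a ring. Given a central clique and an integer $L\ge1$, let $x$ equal $\max\{0,1-j/L\}$ on the cliques at ring distance $j$ from it. Then $E(x)\le2/(nL)$, and $(Px)_l\ge2/3$ on the central clique.

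For (\ref{reg1}), place $\lfloor jnN_I/N\rfloor-\lfloor(j-1)nN_I/N\rfloor$ informed nodes in the $j$th clique. Then $x^T\chi x\le1+2LnN_I/N$. For each $l\in S$, use (\ref{test}) with $x$ centered at the clique of $l$. Summing gives
\[
\varphi\ge\frac19\left(\frac1{\nu nLN_I}+\frac1{N_I}+\frac{2Ln}N\right)^{-1}.
\]
With $L=\lceil N/(n\sqrt{\nu NN_I})\rceil$, this is at least $\frac1{54}\min\{N_I,N/n,\sqrt{\nu NN_I}\}$. The same $S$ works for every $\nu_m$.

For (\ref{reg2}), leave $\lfloor N/(2n)\rfloor$ consecutive cliques uninformed. They support a vector $x$ as above with $L\ge N/(6n)$ and $\|x\|^2\gtrsim nL$. Relations (\ref{rate1}) and (\ref{ray}) then give $1-r\le2E(x)/\|x\|^2\lesssim N^{-2}$.
\end{proof}

For $n\ge5$, $h(2/\sqrt n)$ is of order $1/n$. Thus (\ref{TS}) describes the favorable end of both ranges. At the other end, for $M=1$, $N_I=\lceil n/\nu_1\rceil$ and large $N$, it underestimates the MSD by a factor of order $n/\nu_1$.

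\subsection{Erdos-Renyi Model}
Let each link be present independently with probability $p$, where $p\to0$ and $Np/\log N\to\infty$. Two properties hold with probability tending to one. First, $n_k=(1+o(1))Np$ for all $k$, by the Chernoff bound. Second, each eigenvalue of the adjacency matrix is within $O(\sqrt{Np\log N})$ of the corresponding eigenvalue of its expectation \cite[Thm.~1]{CR}. Its second singular value is then $o(Np)$, and scaling by the degrees gives $\|P_0\|\to0$.

Whether $\omega$ is uniform or equal to $\pi$, the term $j=1$ of the inner sum in (\ref{Xi}) is $(1+o(1))n_l/(N\eta^2)$. The later terms are negligible in comparison, since $\|z_{j+1}\|\le\|P_0\|\|z_j\|$. Theorem~\ref{two} therefore gives, simultaneously for all informed sets, all noise profiles and all $\nu_1\le1/5$,
\begin{equation}
\boxed{\MSD=\left[1+O\Big(\epsilon+\nu_1\log\frac1{\nu_1}\Big)+o(1)\right]\left(\MSD_1+\frac{\mu^2\Tr(R_u)}{\eta}\sum_{l\in S}\pi_l\sigma_l^2\right)}
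\end{equation}
This proves the form of (\ref{TS}) for this model and corrects its constant: $h(2/\sqrt\eta)\sim4/(3\eta)$ must be replaced by $1/\eta$.

\subsection{Scale-Free Model}
Consider the preferential attachment model of \cite{MPS}, in which each new node creates a fixed number $m_0\ge2$ of links. It is shown there that, for some $c>0$ and with probability tending to one, every set $W$ of at most $N/2$ nodes has $|\partial W|\ge c|W|$, where $\partial W$ is the set of links leaving $W$. We merge parallel links, which divides $c$ by at most $m_0$. Constants in this subsection may depend on $m_0$.

Since $\sum_{k\in W}n_k\le(2m_0+1)|W|+|\partial W|$, the conductance is bounded below. Cheeger's inequality then keeps the second eigenvalue of $P$ away from one. For the other end of the spectrum, let $x_k=\sqrt{n_k}\,y_k$. On each link, with $k$ the younger endpoint, use $y_l^2\le2y_k^2+2(y_k+y_l)^2$. This gives
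\[
x^T(I+P)x=2\sum_ky_k^2+\sum_{\text{links }\{k,l\}}(y_k+y_l)^2\ge\frac{2}{1+3m_0}\|x\|^2 .
\]
Hence $\gamma\gtrsim1$. For uniform $\omega$ we also have $c_\omega\le\eta\le2m_0+1$. Recall that $\sum_j\|z_j\|^2\le1/\gamma$. For $\nu_1$ below a constant, Theorems~\ref{rate} and \ref{two} now yield
\begin{gather}
1-r=2\nu_M\pi_S\,[1+O(\theta+\nu_M)],\\
|\MSD-\Xi_\omega|\lesssim\left(\epsilon+\nu_1\log\frac1{\nu_1}\right)\left(\MSD_1+\mu^2\Tr(R_u)\sum_{l\in S}\pi_l\sigma_l^2\right).
\end{gather}
The constants do not depend on $N$, on the informed set, or on the degrees of the hubs.

\section{Concluding Remarks}
For reversible combination rules, the weighted MSD is determined within a factor $1+O(\mu)$ by two matrices on the informed set, whatever the topology. The degree-based expressions of \cite{Tu} describe the best regular networks, and they hold for the Erdos-Renyi model above the connectivity scale after a change of constant. The loss of accuracy caused by additional informed nodes holds in the form (\ref{tradeeq}), but not as exact monotonicity.

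One case is only partly resolved. For the unweighted MSD of an irregular graph whose gap is not large compared with the step-size, we obtain only the bounds (\ref{unweighted}). Remark~\ref{sharp} shows that (\ref{Phi}) cannot serve as an approximation in that case.

\end{document}
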